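\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper,margin=23mm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{hypotheses}[theorem]{Hypotheses}
\def\<{\langle}\def\>{\rangle}
\def\E{\mathbb E}\def\P{\mathbb P}\def\Q{\mathbb Q}
\def\R{\mathbb R}\def\T{\mathbb T}\def\Z{\mathbb Z}
\def\eps{\varepsilon}\def\dd{\mathrm d}\def\Id{\mathrm{Id}}
\def\ee{\mathbf e}\def\one{\mathbf 1}\def\mm{\mathfrak m}

\begin{document}

\title{Fluctuations and sharp deviation bounds for the eddy viscosity\\ generated by L\'evy transport noises}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Luo and Teng proved that linear transport equations and 2D Euler equations with small-scale L\'evy transport noise converge to the heat and Navier--Stokes equations. We determine the size and the law of the error. If $\eps$ is the largest Fourier coefficient of the noise, the error is $O(\eps)$ with Poissonian tails. For noises of polynomially bounded frequency, a macroscopic deviation has probability $\exp(-\Theta(\eps^{-1}\log\eps^{-1}))$. The error divided by $\eps$ converges to the solution of a linear equation with two independent forcings: the L\'evy processes of the low modes, and a matrix-valued white noise which perturbs the eddy viscosity itself. For the transport equation this needs no assumption on the noise beyond those of Luo and Teng. For the Euler equations it needs a decay condition, satisfied by power-law and dyadic shell noises.
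\end{abstract}

\section{Introduction}

We study the stochastic equation
\begin{equation}\label{eq}
\dd\xi+\chi\,u\cdot\nabla\xi\,\dd t+\diamond\,\dd L\cdot\nabla\xi=0,\qquad \xi|_{t=0}=\xi_0\in L^2(\T^d),
\end{equation}
on $\T^d=\R^d/\Z^d$, where $L$ is a divergence-free pure jump L\'evy field and $\diamond$ denotes Marcus integration. Two cases are treated together. In the \emph{transport case}, $\chi=0$ and $d\ge2$. In the \emph{Euler case}, $\chi=1$, $d=2$, and $u=\mathcal K\xi$ is given by the Biot--Savart law. Luo and Teng \cite[Theorems 1.2 and 1.6]{LT} showed that, when the noise is spread over more and more Fourier modes, the solutions converge in negative Sobolev spaces to the solution of
\begin{equation}\label{limit}
\partial_t\bar\xi+\chi\,\bar u\cdot\nabla\bar\xi=\kappa\Delta\bar\xi,\qquad \bar u=\mathcal K\bar\xi,\qquad\bar\xi|_{t=0}=\xi_0 .
\end{equation}
Our aim is to find the next term in this approximation and the probability that the approximation fails.

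\subsection{Motivations}

For Brownian noise, the limit \eqref{limit} is due to Galeati \cite{Gal} and to Flandoli, Galeati and Luo \cite{FGL1}. The latter authors obtained rates in \cite{FGL2} through the mild formulation, which we also use. Galeati and Luo \cite{GL} proved Gaussian fluctuations for power-law noise coefficients, and a large deviation principle whose speed is $\eps^{-2}$ in our notation. Related central limit theorems appear in \cite{LuoTang,KLM}.

For jump noise, Flandoli, Papini and Rehmeier \cite{FPR} studied the mean of the solution, and Luo, Tang and Teng \cite{LTT} treated white noise solutions. The convergence theorems of \cite{LT} are stated without rates, although the proof in the transport case bounds each fixed Fourier mode of the error. We know of no previous fluctuation or deviation result for this scaling limit with jumps.

The limit \eqref{limit} sees only the variance of the jumps. We show that the error sees more. Its tails are heavier than Gaussian, and its limit is in general not Gaussian. It also contains a term with no counterpart for Brownian transport noise, because the quadratic variation of a jump process is random. The main difficulty is that the $L^2$-norm is conserved, so that a macroscopic part of it sits at high frequencies. One must show that this part does not resonate with the noise.

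Throughout, $\xi_0$ has zero mean and $T>0$ is fixed. We write $\|\cdot\|$ for the $L^2$-norm, $\<f,g\>=\int fg$, $\ee_j(x)=e^{2\pi{\rm i}j\cdot x}$, $\hat f(j)=\<f,\ee_{-j}\>$, and
\[
\|F\|_{T,s}:=\sup_{t\le T}\|F_t\|_{H^{-s}}.
\]
For $R\in\{1,2,4,\dots\}$, $\Pi_R$ is the projection on the frequencies $R\le|j|<2R$; the projections $\Pi_{<R}$ and $\Pi_{\ge R}$ are defined in the obvious way for all $R>0$. Constants may depend on $d,T,\xi_0$, the L\'evy measure and the exponents, but never on the scaling parameter $n$. We often omit $n$ in proofs.

\subsection{Structure of noise}

We use the noise of \cite{LT}. Split $\Z^d\setminus\{0\}$ into $\Z^d_+$ and $-\Z^d_+$. Let $e_k=\sqrt2\cos(2\pi k\cdot x)$ on the first set and $e_k=\sqrt2\sin(2\pi k\cdot x)$ on the second. Let $a_{k,i}=a_{-k,i}$, $1\le i<d$, be an orthonormal basis of $k^\perp$. We abbreviate $p=(k,i)$, and $k$ always denotes the first component of $p$. The fields $\sigma_p=a_pe_k$ are orthonormal in $L^2(\T^d;\R^d)$.

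Let $\nu$ be a L\'evy measure on $[-1,1]$, put $m_r=\int z^r\nu(\dd z)$, and assume $m_2>0$. Let $N_p$ be independent $(\mathcal F_t)$-Poisson measures with intensity $\nu(\dd z)\dd t$ and compensated versions $\tilde N_p$. The noise is
\[
L^n(t,x)=\sum_p\theta^n_p\,\sigma_p(x)Z^p_t,\qquad Z_t^p=\int_0^t\!\!\int z\,\tilde N_p(\dd z,\dd r),\qquad \theta^n_p=\theta^n_k .
\]
The following assumptions, taken from \cite{LT}, are always in force.

\begin{hypotheses}\label{hyp}
Each $\theta^n$ is finitely supported, depends only on $|k|$, and has $\|\theta^n\|_{\ell^2}=1$. Moreover $\eps_n:=\|\theta^n\|_{\ell^\infty}\to0$.
\end{hypotheses}

By lattice symmetry, the sums of $\sigma_p\otimes\sigma_p$ and of $a_p\otimes a_p$ over a sphere $|k|=\mathrm{const}$ are the same multiple of the identity. Hence
\begin{equation}\label{iso}
\sum_p\theta_p^2\,\sigma_p\otimes\sigma_p=\sum_p\theta_p^2\,a_p\otimes a_p=\frac{d-1}d\,\Id,
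\qquad\text{and we set}\quad\kappa=\frac{d-1}{2d}\,m_2 .
\end{equation}
The operators $U_p(t)f=f(\cdot-t\sigma_p)$ form a unitary group on $L^2$ with generator $-\sigma_p\cdot\nabla$. A \emph{solution} of \eqref{eq} is an adapted process, c\`adl\`ag in $H^{-1}$, with $\sup_t\|\xi_t\|\le\|\xi_0\|$ almost surely, which satisfies in the sense of distributions
\begin{equation}\label{ito}
\dd\xi_t+\chi\,u_t\cdot\nabla\xi_t\,\dd t=\mathcal A\xi_t\,\dd t+\dd M_t .
\end{equation}
Here
\begin{gather*}
\mathcal A=\sum_p\int\big(U_p(z\theta_p)-\Id+z\theta_p\sigma_p\cdot\nabla\big)\nu(\dd z),\\
M_t=\sum_p\int_0^t\!\!\int H_p(r,z)\,\tilde N_p(\dd z,\dd r),\qquad H_p(r,z)=\big(U_p(z\theta_p)-\Id\big)\xi_{r-}.
\end{gather*}
Solutions exist by \cite[Theorems 1.5 and 3.2]{LT}.

\subsection{Main results}

Let $\xi^n$ be any solution with noise $L^n$, on a stochastic basis which may depend on $n$. Let $\bar\xi\in C([0,T];L^2)\cap L^2(0,T;H^1)$ solve \eqref{limit}, and put $\zeta^n=\xi^n-\bar\xi$.

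\subsubsection{Convergence rate and deviations}

\begin{theorem}\label{thm-rate}
In both cases, for every $s>d/2$ there are $c,C>0$ such that
\[
\P\big(\|\zeta^n\|_{T,s}\ge r\eps_n\big)\le C\,e^{-c\,r\log(1+r)}\qquad\text{for all }r>0,\ n\ge1 .
\]
In particular, $\E\|\zeta^n\|_{T,s}^m\le C_m\eps_n^m$ for all $m\ge1$.
\end{theorem}

Interpolation with the $L^2$-bound gives the rate $\eps_n^\gamma$, for any $\gamma<2s/d$, when $0<s\le d/2$. It also gives the upper bound in the next theorem, which identifies the speed of large deviations.

\begin{theorem}\label{thm-dev}
Let $\xi_0\neq0$ and $s>0$. Suppose that $|\theta^n_{k_n}|=\eps_n$ for some $k_n$ with $|k_n|\le\eps_n^{-A}$, where $A>0$ is fixed. In both cases, for every sufficiently small $\delta>0$ there are $c,C>0$ such that, for large $n$,
\[
\exp\big(-C\eps_n^{-1}\log\eps_n^{-1}\big)\le\P\big(\|\zeta^n\|_{T,s}\ge\delta\big)\le\exp\big(-c\,\eps_n^{-1}\log\eps_n^{-1}\big).
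\]
The upper bound holds for all $\delta>0$ and without the assumption on $k_n$.
\end{theorem}

\subsubsection{Fluctuations}

Define the matrix-valued martingale
\[
B^n_t=\frac12\sum_p(\theta_p^n)^2\,a_p\otimes a_p\int_0^t\!\!\int z^2\,\tilde N_p(\dd z,\dd r),
\]
and the linearized operator $\mathcal C_tY=\kappa\Delta Y-\chi(\bar u_t\cdot\nabla Y+\mathcal KY\cdot\nabla\bar\xi_t)$. Let $Y^n$ be the mild solution of the equation with additive noise
\begin{equation}\label{Yn}
\dd Y^n=\mathcal C_tY^n\,\dd t-\sum_p\theta^n_p\,\sigma_p\cdot\nabla\bar\xi\,\dd Z^p+\nabla^2\bar\xi:\dd B^n,\qquad Y^n_0=0 .
\end{equation}
In the Euler case we need one more condition:
\begin{equation}\label{R}
|\theta_k^n|\le\eps_n\,\omega(\eps_n|k|)\quad\text{for all }n,k,\text{ where }\omega\text{ is bounded, nonincreasing and }\omega(\infty)=0 .
\end{equation}
It holds if $\sup_{n,k}|k||\theta^n_k|<\infty$. This includes all coefficients with $|\theta^n_k|$ nonincreasing in $|k|$, and the constant coefficients on $n\le|k|\le2n$.

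\begin{theorem}\label{thm-exp}
Let $s>d/2$, and in the Euler case assume \eqref{R}. Then
\[
\E\,\|\xi^n-\bar\xi-Y^n\|_{T,s}^2=o(\eps_n^2).
\]
\end{theorem}

Every subsequence of $(\theta^n)$ has a further subsequence along which the limits
\begin{equation}\label{qS}
q_p=\lim_n\eps_n^{-1}\theta^n_p\quad\text{for each }p,\qquad\Sigma=\lim_n\eps_n^{-2}\sum_p(\theta_p^n)^4a_p^{\otimes4}
\end{equation}
exist, since all these quantities are bounded. The next result therefore describes all limit points.

\begin{corollary}\label{cor}
In the setting of Theorem \ref{thm-exp}, assume \eqref{qS}. Let $B$ be a Brownian motion with values in symmetric matrices, independent of $(Z^p)$, with $\E(B_t:H)^2=\frac14m_4\,t\,\Sigma:(H\otimes H)$. Then $\zeta^n/\eps_n$ converges in law in $D([0,T];H^{-s})$ to the mild solution of
\begin{equation}\label{Y}
\dd Y=\mathcal C_tY\,\dd t-\sum_pq_p\,\sigma_p\cdot\nabla\bar\xi\,\dd Z^p+\nabla^2\bar\xi:\dd B,\qquad Y_0=0 .
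\end{equation}
Moreover $\eps_n^{-2}\E\|\zeta^n\|^2_{T,s}\to\E\|Y\|_{T,s}^2$. If $\xi_0\ne0$, this limit is positive if and only if $(q,\Sigma)\ne0$.
\end{corollary}

\begin{remark}\rm
For the example of \cite{LT}, $\theta^n_k\propto|k|^{-a}\one_{|k|\le n}$ with $0<a<d/2$, we have $q_k=|k|^{-a}$ and $\Sigma=0$. The fluctuations are then of pure jump type. For $d=2$ and $\theta_k^n\propto\one_{n\le|k|\le2n}$, we have $q=0$ and $\Sigma:(H\otimes H)=\frac18\big((\mathrm{tr}\,H)^2+2|H|^2\big)$. The fluctuations are then Gaussian, and they come entirely from the perturbation $\kappa\,\Id+\eps_n\dot B$ of the viscosity. For $\theta^n_k\propto\one_{|k|\le n}$ both forcings are present. In all three examples the rate $\eps_n$ is exact for every nonzero datum.
\end{remark}

We do not know whether \eqref{R} can be removed in the Euler case, and we do not identify a large deviation rate function.

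Section \ref{s-pre} collects the tools. Theorems \ref{thm-rate} and \ref{thm-dev} are proved in Section \ref{s-rate}. Section \ref{s-res} excludes resonances at high frequencies and is the core of the paper. Theorem \ref{thm-exp} and Corollary \ref{cor} are deduced in Section \ref{s-fl}.

\section{Preliminaries}\label{s-pre}

\subsection{Estimates for the Marcus maps}

Since $a_p\cdot\nabla e_k=0$, we have $(\sigma_p\cdot\nabla)^m=e_k^m(a_p\cdot\nabla)^m$. Taylor's formula thus gives, uniformly in $p$,
\begin{equation}\label{taylor}
\Big\|U_p(t)\phi-\sum_{m<r}\frac{(-t)^m}{m!}e_k^m(a_p\cdot\nabla)^m\phi\Big\|\le C_r|t|^r\|\phi\|_{H^r}.
\end{equation}
By duality, the same operator is bounded from $L^2$ to $H^{-r}$ with the same constant.

\begin{lemma}\label{lem-corr}
We have $\|(\mathcal A-\kappa\Delta)f\|_{H^{-3}}\le C\eps\|f\|$ and $|\<(\mathcal A-\kappa\Delta)f,\phi\>|\le C\eps^2\|f\|\|\phi\|_{C^4}$.
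\end{lemma}

\begin{proof}
Expand $\mathcal A^*\phi$ by \eqref{taylor}. The second order term is $\kappa\Delta\phi$ by \eqref{iso}, and $\sum_p|\theta_p|^3\le C\eps$. This gives the first bound. The third order term is $\frac{m_3}6\sum_p\theta_p^3e_k^3a_p^{\otimes3}:\nabla^3\phi$. As $e_k^3$ contains only the frequencies $\pm k,\pm3k$, the coefficient of $\nabla^3\phi$ has $L^2$-norm at most $C(\sum\theta_p^6)^{1/2}\le C\eps^2$. The remainder is at most $C\sum\theta_p^4\|\phi\|_{H^4}\le C\eps^2\|\phi\|_{H^4}$.
\end{proof}

Let $J_l$ denote the Bessel functions. The Jacobi--Anger formula reads
\begin{equation}\label{JA}
U_p(t)\ee_j=\sum_{l\in\Z}c_l\,\ee_{j+lk},\qquad|c_l|=\big|J_l(2\sqrt2\pi t\,a_p\cdot j)\big| .
\end{equation}
We use the following classical facts \cite{Wat}: $J_{-l}^2=J_l^2$, $\sup_l|J_l(\lambda)|\to0$ as $|\lambda|\to\infty$, and
\begin{gather}
\sum_lJ_l(\lambda)^2e^{2\pi{\rm i}l\beta}=J_0(2\lambda\sin\pi\beta),\qquad|J_0(\lambda)|\le|\lambda|^{-1/2},\label{graf}\\
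\sum_ll^2J_l(\lambda)^2=\frac{\lambda^2}2,\qquad\sum_{l\ne0}J_l(\lambda)^2\asymp\min(1,\lambda^2).\label{bes}
\end{gather}

\subsection{Stochastic tools}

Let $\xi$ be a solution. Let $\psi$ be an adapted process, c\`adl\`ag in $H^4$, which solves \eqref{ito} with $\chi=0$ and with only the modes $p$ in some set $\mathcal P$. It\^o's product rule in $H^{-2}\times H^2$ gives
\begin{equation}\label{prod}
\begin{aligned}
\dd\<\xi,\psi\>={}&\chi\<\xi,u\cdot\nabla\psi\>\dd t+\sum_{p\notin\mathcal P}\int\big\<\xi_-,(U_p(-z\theta_p)-\Id)\psi_-\big\>\tilde N_p(\dd z,\dd t)\\
&+\sum_{p\notin\mathcal P}\int\big\<\xi,(U_p(-z\theta_p)-\Id-z\theta_p\sigma_p\cdot\nabla)\psi\big\>\nu(\dd z)\dd t .
\end{aligned}
\end{equation}
The terms with $p\in\mathcal P$ cancel because $U_p$ is unitary and $\sigma_p\cdot\nabla$ is skew-adjoint.

For fixed $n$, the Marcus equation $\dd X=\sum\theta_p\sigma_p(X)\diamond\dd Z^p$ generates a measure-preserving flow, and $\phi\circ X_t^{-1}$ solves the transport equation \cite[Proposition 3.1, Theorem 3.2]{LT}. The coefficients are smooth. Hence, by \cite[Theorem 2.1]{LM}, $X$ and $X^{-1}$ are c\`adl\`ag in every $C^m$, and the suprema in time of these norms have all moments.

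\begin{lemma}\label{lem-rearr}
Let $\xi$ be a solution. If $\chi=0$, then $\xi_t=\xi_0\circ X_t^{-1}$. If $\chi=1$, then almost surely, for a.e.\ $t$, the functions $\xi_t$ and $\xi_0$ have the same distribution on $\T^2$.
\end{lemma}

\begin{proof}
Apply \eqref{prod} with all modes and $\psi=\phi\circ X^{-1}$, for $\phi$ in a countable dense set of smooth functions. Almost surely, $\tilde\xi=\xi\circ X\in L^\infty_tL^2$ is then a weak solution of $\partial_t\tilde\xi+\chi\,\tilde u\cdot\nabla\tilde\xi=0$ with datum $\xi_0$. Here $\tilde u=(DX)^{-1}u\circ X\in L^\infty_tH^1$ is divergence-free. This settles the case $\chi=0$. By \cite[Section II]{DL}, weak solutions in this class are renormalized. So $\int\beta(\tilde\xi_t)=\int\beta(\xi_0)$ for all $\beta\in C^1_b$, and $X_t$ preserves measure.
\end{proof}

The next lemma is the continuous-time form of Pinelis' version of Bennett's inequality \cite{Pin}, with his proof.

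\begin{lemma}\label{lem-ben}
Let $\mathcal M=\sum_p\iint h_p\,\dd\tilde N_p$ take values in a finite-dimensional Hilbert space. Assume that $\|h_p\|\le b$, and that $V_t:=\sum_p\int_0^t\!\int\|h_p\|^2\nu(\dd z)\dd r$ satisfies $V_\tau\le V$, for constants $b,V,\tau$. Then
\[
\P\Big(\sup_{t\le\tau}\|\mathcal M_t\|\ge x\Big)\le2\exp\Big(-\frac x{2b}\log\Big(1+\frac{xb}V\Big)\Big).
\]
\end{lemma}

\begin{proof}
The function $F(y)=\cosh(\lambda\|y\|)$ satisfies $D^2F\le\lambda^2F\,\Id$ and $F(y+h)\le e^{\lambda\|h\|}F(y)$. So for $\|h\|\le b$,
\[
F(y+h)-F(y)-DF(y)h\le\gamma\|h\|^2F(y),\qquad\gamma=b^{-2}(e^{\lambda b}-1-\lambda b).
\]
By It\^o's formula, $F(\mathcal M_t)e^{-\gamma V_t}$ is a supermartingale, and the probability is at most $2e^{-\lambda x+\gamma V}$. Take $\lambda b=\log(1+v)$ with $v=xb/V$, and use $(1+v)\log(1+v)-v\ge\frac v2\log(1+v)$.
\end{proof}

\subsection{Stability of the limit equation}

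For a path $F$ with $F_0=0$, put
\[
(\mathcal SF)_t=\int_0^te^{(t-r)\kappa\Delta}\dd F_r=F_t+\int_0^t\kappa\Delta e^{(t-r)\kappa\Delta}F_r\,\dd r .
\]
Heat smoothing gives $\|\mathcal SF\|_{T,s}\le C\|F\|_{T,s'}$ for $s'<s$.

For $d=2$, let $\mathcal B(f,g)=\frac12\mathrm{curl\,div}(\mathcal Kf\otimes\mathcal Kg+\mathcal Kg\otimes\mathcal Kf)$, so that $\mathcal B(\xi,\xi)=u\cdot\nabla\xi$. By \eqref{limit} and \eqref{ito},
\begin{equation}\label{mild}
\zeta_t=G_t-\chi\int_0^te^{(t-r)\kappa\Delta}\big[2\mathcal B(\zeta_r,\bar\xi_r)+\mathcal B(\zeta_r,\zeta_r)\big]\dd r,
\end{equation}
where
\[
G=\mathcal SM+G',\qquad G'_t=\int_0^te^{(t-r)\kappa\Delta}(\mathcal A-\kappa\Delta)\xi_r\,\dd r .
\]
For a path $F$, let $Y=\mathcal TF$ be the solution of $Y_t=F_t-2\chi\int_0^te^{(t-r)\kappa\Delta}\mathcal B(Y_r,\bar\xi_r)\dd r$. The mild solution of $\dd Y=\mathcal C_tY\dd t+\dd F$ is by definition $\mathcal{TS}F$. It suffices to prove our results for $s$ close to $d/2$, so \emph{from now on $d/2<s<d/2+1$}, except in the proof of Theorem \ref{thm-dev}.

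\begin{lemma}\label{lem-stab}
The linear map $\mathcal T$ is well defined and bounded for $\|\cdot\|_{T,s}$. For some $\gamma>0$,
\[
\|\zeta\|_{T,s}\le C\|G\|_{T,s},\qquad\|\zeta-\mathcal TG\|_{T,s}\le C\|G\|_{T,s}^{1+\gamma}.
\]
\end{lemma}

\begin{proof}
Only $\chi=1$ needs proof. On $\T^2$ we have the product estimate
\begin{equation}\label{sob}
\|fg\|_{H^{s_1+s_2-1}}\le C\|f\|_{H^{s_1}}\|g\|_{H^{s_2}},\qquad s_1,s_2<1,\quad s_1+s_2>0;
\end{equation}
see \cite[Corollary 2.55]{BCD} or \cite[Lemma 2.6]{LT}. Take $\delta=1-s/2$, $s_1=1-s$ and $s_2=1-\delta$. This yields
\[
\|e^{t\kappa\Delta}\mathcal B(f,g)\|_{H^{-s}}\le Ct^{-(1+\delta)/2}\|f\|_{H^{-s}}\|g\|_{H^{-\delta}} .
\]
Both $\bar\xi$ and $\zeta$ are bounded in $L^2$. A contraction argument and the singular Gronwall inequality therefore give the assertion on $\mathcal T$ and the first bound. Next, $\zeta-\mathcal TG$ is the image under $\mathcal T$ of the quadratic term in \eqref{mild}. Its norm is at most $C\|\zeta\|_{T,s}\|\zeta\|_{T,\delta}\le C\|\zeta\|_{T,s}^{1+\delta/s}$, by interpolation.
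\end{proof}

\section{Convergence rate and probability of deviations}\label{s-rate}

\subsection{Upper bounds}

We first record three deterministic bounds:
\begin{equation}\label{block}
\|\Pi_RH_p\|\le C\eps R,\qquad\sum_p\int\|\Pi_RH_p\|^2\nu(\dd z)\le C\eps^2R^{d+2},\qquad\|\Pi_RG_t'\|\le C\eps R .
\end{equation}
The first is the dual form of \eqref{taylor} with $r=1$. The third follows from Lemma \ref{lem-corr} and $\int_0^\infty e^{-cR^2t}\dd t\le CR^{-2}$. For the second, use \eqref{taylor} with $r=2$. Bessel's inequality gives $\sum_p|\<\xi\nabla\ee_j,\sigma_p\>|^2\le C|j|^2$, so the first order terms contribute $C\eps^2R^{d+2}$. The remainders contribute $CR^4\sum\theta_p^4\le C\eps^2R^4$.

\begin{proposition}\label{prop-block}
For $\eta>0$, the random variable $\Xi=\sup_R\sup_{t\le T}\eps^{-1}R^{-d/2-\eta}\|\Pi_RG_t\|$ satisfies $\P(\Xi>r)\le Ce^{-cr\log(1+r)}$ for all $r>0$.
\end{proposition}

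\begin{proof}
By \eqref{block} we may ignore $G'$ and assume $r\ge1$. Let $t_i=iR^{-2}$ and
\[
\Omega_R=\max_i\sup_{t_i\le t\le t_{i+1}\wedge T}\|\Pi_R(M_t-M_{t_i})\| .
\]
For $t\in[t_i,t_{i+1}]$, integration by parts gives $\|\int_{t_i}^te^{(t-r')\kappa\Delta}\Pi_R\,\dd M_{r'}\|\le C\Omega_R$. On the range of $\Pi_R$, the heat semigroup contracts by the factor $e^{-4\pi^2\kappa}$ over each of these intervals. Summing a geometric series, we get $\sup_t\|\Pi_R(\mathcal SM)_t\|\le C\Omega_R$.

On each interval, Lemma \ref{lem-ben} applies with $b=C\eps R^{d/2}$ and $V=C\eps^2R^d$, by \eqref{block} and $d\ge2$. Hence
\[
\P\big(\Omega_R>r\eps R^{d/2+\eta}\big)\le2(TR^2+1)\exp\big(-cR^\eta r\log(1+r)\big).
\]
Summing over dyadic $R$ finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-rate}]
Take $\eta=(s-d/2)/2$. Then
\begin{equation}\label{tailG}
\|\Pi_{\ge R}G\|_{T,s}\le C\,\Xi\,\eps R^{-\eta}.
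\end{equation}
With $R=1$, Lemma \ref{lem-stab} gives $\|\zeta\|_{T,s}\le C\,\Xi\,\eps$.
\end{proof}

\subsection{Lower bound}

\begin{proof}[Proof of Theorem \ref{thm-dev}]
The upper bound is Theorem \ref{thm-rate} with $r=c_\delta/\eps$, after interpolation with $L^2$ if $s\le d/2$. For the lower bound, we force one mode to make about $1/\eps$ jumps in a very short time.

Fix $j$ with $\hat\xi_0(j)\ne0$, and let $\phi=\ee_{-j}$. By the isotropy noted before \eqref{iso}, there is $p=p_n$ with $|k|=|k_n|$ and $|a_p\cdot j|\ge d^{-1/2}$. By \eqref{JA}, for every $R$,
\[
|\<\xi_0,U_p(-b)\phi\>|\le\sup_l\big|J_l(2\sqrt2\pi b\,a_p\cdot j)\big|\sum_{|j'|<R}|\hat\xi_0(j')|+\|\Pi_{\ge R}\xi_0\| .
\]
So there is $b_0>0$, independent of $n$, such that the left side is at most $|\hat\xi_0(j)|/4$ for $|b|=b_0$.

Choose a Borel set $\Upsilon$ with $\nu(\Upsilon)<\infty$ and $m_\Upsilon:=\int_\Upsilon z\,\nu(\dd z)\ne0$. Put
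\[
\tau=\eps^{2A+1},\qquad\Lambda=\frac{b_0}{|m_\Upsilon|\eps\tau},\qquad b=\theta_p\Lambda\tau m_\Upsilon=\pm b_0,\qquad\mathcal N=N_p(\Upsilon\times[0,\tau]).
\]
Define $\dd\Q=(1+\Lambda)^{\mathcal N}e^{-\Lambda\tau\nu(\Upsilon)}\dd\P$. By Girsanov's theorem, under $\Q$ the intensity of $N_p$ on $\Upsilon\times[0,\tau]$ is multiplied by $1+\Lambda$, and all other intensities are unchanged. Thus $\Q(\mathcal N\le C/\eps)\to1$ for a large $C$. Also, $\theta_pZ^p_t-bt/\tau$ is a $\Q$-martingale on $[0,\tau]$ with variance at most $\eps^2\tau(1+\Lambda)m_2=O(\eps)$.

Apply \eqref{prod} with $\mathcal P=\{p\}$ and $\psi_t=U_p(\theta_pZ_t^p-b)\phi$. As long as $|\theta_pZ^p|\le2b_0$, we have $\|\psi\|_{C^r}\le C|k|^r$ for $r=1,2$. This condition holds on $[0,\tau]$ with $\Q$-probability tending to one. Until it fails, by \eqref{taylor}, the drift terms in \eqref{prod} and the bracket of the martingale term are at most $C\tau|k|^2\le C\eps$. Moreover $\|\psi_\tau-\phi\|\le C|\theta_pZ_\tau^p-b|$. Therefore
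\[
\hat\xi_\tau(j)-\<\xi_0,U_p(-b)\phi\>\to0\quad\text{in }\Q\text{-probability},
\]
whereas $\<\bar\xi_\tau,\phi\>\to\hat\xi_0(j)$. So the event $E=\{|\hat\zeta_\tau(j)|\ge|\hat\xi_0(j)|/2,\ \mathcal N\le C/\eps\}$ has $\Q(E)\ge1/2$ for large $n$. It follows that $\P(E)\ge\frac12(1+\Lambda)^{-C/\eps}$. As $\log(1+\Lambda)\le C\log\eps^{-1}$, the lower bound follows.
\end{proof}

\section{Absence of resonances at high frequencies}\label{s-res}

The fluctuation of a fixed Fourier mode $j$ is driven by $\sum_k\theta_k^2|\hat\xi_t(j+k)|^2$. To replace $\xi$ by $\bar\xi$ in this sum, we need strong convergence on sets of about $\eps^{-2}$ frequencies. Theorem \ref{thm-rate} does not provide this.

\begin{proposition}\label{prop-key}
Let $A\ge1$, and let $S_n\subset\Z^d$ satisfy $\#S_n\le A\eps_n^{-2}$. In the Euler case, assume also \eqref{R} and $S_n\subset\{|j|\le A/\eps_n\}$. Then
\[
\E\int_0^T\sum_{j\in S_n}|\hat\zeta^n_t(j)|^2\,\dd t\to0 .
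\]
\end{proposition}

For Brownian noise and $\chi=0$, the spectrum $\E|\hat\xi_t(j)|^2$ solves a closed system, which is exploited in \cite{LTZ}. Here there is no such system, because the law of $L$ is not invariant under translations. We show instead that the time-averaged spectrum is approximately harmonic for a random walk with symmetric steps. We then apply the following maximum principle, which is in the spirit of concentration function estimates \cite{Kes}.

\begin{lemma}\label{lem-max}
Let $C_0\ge1$. Let $\mm$ be Lebesgue measure on $\R^d$, or $\eps^2$ times counting measure on $\Z^d$ with $8C_0\eps^2\le1$. Let $P(y,\cdot)\le C_0\mm$ be a sub-probability kernel, symmetric about $y$. Let $g\ge0$ satisfy
\[
\bar g:=\|g\|_{L^\infty(\mm)}\in(0,\infty),\qquad\mm\{g>\bar g/2\}\le C_1,\qquad g\le Pg+\delta\quad\mm\text{-a.e.}
\]
Then $\delta\ge c\,\bar g$, where $c>0$ depends only on $C_0$ and $C_1$.
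\end{lemma}

\begin{proof}
Let $E=\{g>\bar g/2\}$. Partition the space into intervals $I_1>I_2>\dots>I_r$ for the lexicographic order, with $\mm(E\cap I_i)\le1/(4C_0)$ and $r\le8C_0C_1+1$. Put $\delta_i=8^{-i}\bar g/2$, and suppose that $\delta\le\delta_r$. We claim that $g\le\bar g-\delta_i$ a.e.\ on $I_1\cup\dots\cup I_i$.

Assume the claim for $i-1$, and let $y\in I_i$. By symmetry $P(y,\{y'<y\})\le1/2$, and also $P(y,E\cap I_i)\le1/4$. Outside these two sets, $g\le\bar g-\delta_{i-1}$ a.e. Hence $Pg(y)\le\bar g-\delta_{i-1}/4$, and $g\le\bar g-2\delta_i+\delta\le\bar g-\delta_i$ a.e.\ on $I_i$. The claim for $i=r$ contradicts the definition of $\bar g$. So $\delta>\delta_r$.
\end{proof}

\subsection{Stochastic linear transport equations}

\begin{proof}[Proof of Proposition \ref{prop-key} for $\chi=0$]
By Lemma \ref{lem-rearr}, the map $\xi_0\mapsto\zeta_t$ is linear with norm at most $2$ on $L^2$. We may therefore assume that $\xi_0$ is smooth.

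\textbf{Step 1. Energy estimate for the two-point function.}
On $L^2(\T^d\times\T^d)$, consider the unitary groups $W_p(t)=U_p(t)\otimes U_p(t)$. Their generators are $-V_p$, where $V_p=\sigma_p(x)\cdot\nabla_x+\sigma_p(x')\cdot\nabla_{x'}$. The function $\rho_t=\E\,\xi_t\otimes\xi_t$ is smooth in space, by the moment bounds on the flow. By It\^o's formula, $\partial_t\rho=\mathcal L\rho$ with
\[
\mathcal L=\sum_p\int\big(W_p(z\theta_p)-\Id+z\theta_pV_p\big)\nu(\dd z).
\]
For smooth real $F$,
\[
-\<F,\mathcal LF\>=\mathcal E(F):=\frac12\sum_p\int\|W_p(z\theta_p)F-F\|^2\nu(\dd z).
\]
Taylor's formula and \eqref{iso} give
\[
\mathcal LF=\kappa(\Delta_x+\Delta_{x'})F+m_2\sum_p\theta_p^2\,\sigma_p(x)\otimes\sigma_p(x'):\nabla_x\nabla_{x'}F+O_{L^2}\big(\eps\|F\|_{H^3}\big).
\]
The coefficient in the middle term has $L^2$-norm $m_2(\sum\theta_p^4)^{1/2}\le C\eps$. Hence $\mathcal D=\rho-\bar\xi\otimes\bar\xi$ solves $\partial_t\mathcal D=\mathcal L\mathcal D+O_{L^2}(\eps)$ with $\mathcal D_0=0$. It follows that $\sup_t\|\mathcal D_t\|^2+\int_0^T\mathcal E(\mathcal D_t)\dd t\le C\eps^2$. For a suitable constant $C_*$, convexity yields
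\[
\|F\|^2+\mathcal E(F)\le1,\qquad F:=\frac1{C_*\eps}\int_0^T\mathcal D_t\,\dd t .
\]
The diagonal Fourier coefficients of $F$ are
\begin{equation}\label{f}
f(j):=\hat F(j,-j)=\frac1{C_*\eps}\int_0^T\Big(\E|\hat\xi_t(j)|^2-|\hat{\bar\xi}_t(j)|^2\Big)\dd t,\qquad\|f\|_{\ell^2}\le1 .
\end{equation}

\textbf{Step 2. Almost invariance of $f$.}
Let $R=\eps^{-1/(2d)}$ and $\eta=R^{-1/5}$. We claim that
\begin{equation}\label{inv}
\sum_p\theta_p^2\,\mathcal I_p\le C\eta,\qquad\mathcal I_p:=\sum_{j:\,|a_p\cdot j|\ge R}|f(j+k)-f(j)|^2 .
\end{equation}
The idea is that $F$ hardly changes under high powers of one jump, whereas these powers average out the second differences of $f$.

Fix $p$ with $\theta_p\ne0$, and set
\[
v(j)=\one_{|a_p\cdot j|\ge R}\big(2f(j)-f(j+k)-f(j-k)\big),\qquad\tilde v(x,x')=\sum_jv(j)\,\ee_j(x-x').
\]
Note that $a_p\cdot j$ is constant on each line $\ell=j+k\Z$. With $(\cdot,\cdot)$ the Hermitian inner product, we thus have $(F,\tilde v)=\sum fv=\mathcal I_p$, and $\|\tilde v\|\le4$. Let $\check f_\ell(\beta)$ be the Fourier series of the restriction of $f$ to $\ell$, and let $\lambda_\ell=2\sqrt2\pi t\,a_p\cdot j$ for $j\in\ell$. By \eqref{JA} and \eqref{graf},
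\[
\begin{aligned}
(W_p(t)\tilde v,\tilde v)&=\sum_\ell\sum_{j\in\ell}\sum_{l\in\Z}v(j)v(j+lk)J_l(\lambda_\ell)^2\\
&=\sum_{\ell:\,|a_p\cdot j|\ge R}\int_0^116\sin^4(\pi\beta)\,|\check f_\ell(\beta)|^2J_0(2\lambda_\ell\sin\pi\beta)\,\dd\beta .
\end{aligned}
\]
The modulus of this expression is at most $C(|t|R)^{-1/2}$. For an integer $Q\ge1$, the average $\mathsf A=Q^{-1}\sum_{m=0}^{Q-1}W_p(mt)$ therefore satisfies $\|\mathsf A\tilde v\|^2\le16/Q+C(Q|t|R)^{-1/2}$. Consequently
\[
\mathcal I_p=(F-\mathsf A^*F,\tilde v)+(F,\mathsf A\tilde v)\le4Q\|W_p(t)F-F\|+4Q^{-1/2}+C(Q|t|R)^{-1/4}.
\]
Choose $z_0>0$ with $\nu(|z|\ge z_0)>0$. Take $Q=\lceil\eta/|\theta_p|\rceil\le2\eta/|\theta_p|$ and $t=z\theta_p$, and average over $|z|\ge z_0$ with respect to $\nu$. Since $(\eps/\eta)^{1/2}\le\eta=(\eta R)^{-1/4}$, we obtain
\[
\sum_p\theta_p^2\,\mathcal I_p\le C\eta\sum_p|\theta_p|\int_{|z|\ge z_0}\|W_p(z\theta_p)F-F\|\,\nu(\dd z)+C\eta\le C\eta\,\mathcal E(F)^{1/2}+C\eta .
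\]
This proves \eqref{inv}.

\textbf{Step 3. Maximum principle.}
Let $c_j(p)=\theta_p^2\one_{|a_p\cdot j|\ge R}$. By \eqref{iso},
\[
\tfrac{d-1}d|j|^2\le|j|^2\sum_pc_j(p)+(d-1)R^2 .
\]
So $\sum_pc_j(p)\ge1/4$ when $|j|^2\ge2dR^2$. For these $j$, let $P(j,\cdot)$ be the law of $j+k$ when $p$ is drawn with probability proportional to $c_j(p)$. For the other $j$, put $P(j,\cdot)=0$. The kernel $P(j,\cdot)$ is symmetric about $j$, and $P(j,\cdot)\le4d\,\mm$, where $\mm$ is $\eps^2$ times counting measure.

The function $g=|f|/\eps$ has $\|g\|_{L^2(\mm)}\le1$, and $g\le Pg+g_1+g_2$, where
\[
g_1(j)=\eps^{-1}\sum_{j'}P(j,j')|f(j')-f(j)|,\qquad g_2(j)=g(j)\one_{|j|^2<2dR^2}.
\]
By Jensen's inequality and \eqref{inv}, $\|g_1\|^2_{L^2(\mm)}\le C\eta\to0$. Also $\|g_2\|_{L^1(\mm)}\le C\eps R^{d/2}\to0$. Hence $\delta:=\sup P(g_1+g_2)\to0$.

Now $g'=(g-g_1-g_2)_+$ satisfies $g'\le Pg\le Pg'+\delta$ and $\mm\{g'>t\}\le t^{-2}$. If $\sup g'$ stayed away from $0$ along a subsequence, then so would $\delta$, by Lemma \ref{lem-max}. Thus $\sup g'\to0$, and
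\[
\eps\sum_{j\in S_n}|f(j)|=\int_{S_n}g\,\dd\mm\le A\sup g'+A^{1/2}\|g_1\|_{L^2(\mm)}+\|g_2\|_{L^1(\mm)}\to0 .
\]
Finally, by \eqref{f}, for any fixed $R'$,
\[
\E\int_0^T\sum_{j\in S_n}|\hat\zeta_t(j)|^2\dd t\le\E\int_0^T\|\Pi_{<R'}\zeta_t\|^2\dd t+2C_*\eps\sum_{j\in S_n}|f(j)|+4\int_0^T\|\Pi_{\ge R'}\bar\xi_t\|^2\dd t .
\]
Let $n\to\infty$, using Theorem \ref{thm-rate}, and then $R'\to\infty$.
\end{proof}

\subsection{Stochastic 2D Euler equations}

The random drift destroys the equation for $\rho$. Instead we pass to the limit in the spectrum at the scale $|j|\sim1/\eps$. Here $p=k$, and we write $q_k^n=\theta_k^n/\eps$.

\begin{proof}[Proof of Proposition \ref{prop-key} for $\chi=1$]
\textbf{Step 1. Frequencies below $\eta/\eps$.}
By \eqref{block} and the It\^o isometry, $\E\|\Pi_RG_t\|^2\le C\eps^2R^2$. Hence $\E\|\Pi_{<\eta/\eps}G_t\|^2\le C\eta^2$. By \eqref{sob}, $\|u\xi\|_{H^{-1/4}}+\|\bar u\bar\xi\|_{H^{-1/4}}\le C$, so that
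\[
\zeta_t-G_t=-\int_0^te^{(t-r)\kappa\Delta}\,\mathrm{div}(u\xi-\bar u\bar\xi)\,\dd r
\]
is bounded in $H^{1/2}$. By Section \ref{s-rate}, $\E\|\zeta-G\|_{T,s}^2\to0$. Interpolation then gives $\E\sup_t\|\zeta_t-G_t\|^2\to0$. Therefore
\[
\limsup_n\E\int_0^T\|\Pi_{<\eta/\eps}\zeta_t\|^2\dd t\le C\eta^2 .
\]
Also $\int_0^T\|\Pi_{\ge\eta/\eps}\bar\xi_t\|^2\dd t\to0$. It remains to show that $\mu_n\{\eta\le|y|\le A\}\to0$ for each $\eta>0$, where
\[
\mu_n=\sum_j\Big(\E\int_0^T|\hat\xi_t(j)|^2\dd t\Big)\delta_{\eps j}.
\]
These measures on $\R^2$ have bounded mass. So it suffices to prove that every vague limit point $\mu$ is supported at the origin.

\textbf{Step 2. A balance equation.}
Fix a real $\varphi\in C_c^\infty(\R^2)$, and let
\[
\Phi(f)=\sum_j\varphi(\eps j)|\hat f(j)|^2=\int_{\R^2}\int_{\T^2}\hat\varphi(r)f(x)f(x+\eps r)\,\dd x\,\dd r .
\]
Let $\Psi_{k,z}(f)$ be the remainder in the first order Taylor expansion of $t\mapsto\Phi(U_k(t)f)$ at $0$, evaluated at $t=z\theta_k$. Apply It\^o's formula to $\Phi(\xi_t)$. The nonlinearity contributes $O(\eps^{-5/4})$, since $u\cdot\nabla\xi$ is bounded in $H^{-5/4}$. Hence
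\begin{equation}\label{bal0}
\eps^2\,\E\int_0^T\sum_k\int\Psi_{k,z}(\xi_t)\,\nu(\dd z)\,\dd t\to0 .
\end{equation}
Changing variables along the shear, we find
\[
\Psi_{k,z}(f)=\iint f(x)f(x+\eps r)\big[\hat\varphi(r+\mathsf d)-\hat\varphi(r)-\mathsf d\cdot\nabla\hat\varphi(r)\big]\dd x\,\dd r,
\]
where $\mathsf d=zq^n_ka_k\big(e_k(x+\eps r)-e_k(x)\big)$. The bracket depends on $x$ only through $\vartheta=k\cdot x\in\R/\Z$. Its second derivative in $\vartheta$ is bounded by $C(zq_k^n)^2(1+|r|)^{-3}$. So its $l$-th Fourier coefficient in $\vartheta$, for $l\ne0$, is at most $l^{-2}$ times this bound.

Let $\bar\Psi_{k,z}$ be obtained by replacing the bracket by its mean in $\vartheta$, and put $h_r=\xi_t\,\xi_t(\cdot+\eps r)$. Then
\[
\eps^2\sum_k\int|\Psi_{k,z}-\bar\Psi_{k,z}|(\xi_t)\,\nu(\dd z)\le C\sup_{r,\,l\ne0}\sum_k\theta_k^2\,|\hat h_r(lk)| .
\]
Truncate $\xi_t$ at height $\Lambda$. By Lemma \ref{lem-rearr}, $h_r$ is the sum of a function bounded by $\Lambda^2$ and a function with $L^1$-norm at most $2\|\xi_0\|\,\|\xi_0\one_{|\xi_0|>\Lambda}\|$. By the Cauchy--Schwarz inequality, the right side above is at most $C(\eps\Lambda^2+\|\xi_0\one_{|\xi_0|>\Lambda}\|)$. Hence \eqref{bal0} also holds with $\bar\Psi$ in place of $\Psi$.

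The quantity $\bar\Psi_{k,z}(f)$ is the average of $\Psi_{k,z}$ over all translates of $f$. This average keeps only the diagonal Fourier terms of the quadratic form, and these are given by \eqref{JA}. We arrive at
\begin{equation}\label{bal}
\int\mathcal L_n\varphi\,\dd\mu_n\to0,\qquad\mathcal L_n\varphi(y)=\sum_{l\ne0}\int\alpha_l(q,a\cdot y)\big[\varphi(y+lh)-\varphi(y)\big]\Theta_n(\dd h,\dd a,\dd q),
\end{equation}
where
\[
\Theta_n=\sum_k\theta_k^2\,\delta_{(\eps k,\,a_k,\,q^n_k)},\qquad\alpha_l(q,b)=q^{-2}\int J_l(2\sqrt2\pi zqb)^2\nu(\dd z).
\]
The functions $\alpha_l=\alpha_{-l}$ extend continuously to $(q,b)\in[-1,1]\times\R$. Put $w(b)=\int\min(1,z^2b^2)\nu(\dd z)$. By \eqref{bes},
\begin{equation}\label{alpha}
\alpha_l(q,b)\le Cb^2l^{-2},\qquad c\,w(b)\le\sum_{l\ne0}\alpha_l(q,b)\le Cq^{-2}w(b).
\end{equation}

\textbf{Step 3. Passage to the limit.}
Pass to a subsequence along which $\mu_n\to\mu$ vaguely and $\Theta_n\to\Theta$ weakly on the compact space $(\R^2\cup\{\infty\})\times\mathbb S^1\times[-1,1]$. Define $\mathcal L_\infty$ as in \eqref{bal} using $\Theta$, with $\varphi(\infty)=0$. By \eqref{alpha}, $\mathcal L_n\varphi\to\mathcal L_\infty\varphi$ locally uniformly.

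Let $\varphi$ be supported in $\{|y|\le R\}$, and let $|y|>2R$. If $\varphi(y+l\eps k)\ne0$, then $|a_k\cdot y|\le R$ and $\eps|k|\ge|y|/(2|l|)$. For each $l$, at most $C_R\eps^{-2}$ values of $k$ have this property. By \eqref{R} and \eqref{alpha},
\[
\sup_n|\mathcal L_n\varphi(y)|\le C_\varphi\sum_{l\ne0}l^{-2}\,\omega\big(|y|/(2|l|)\big)^2\to0\qquad\text{as }|y|\to\infty .
\]
Thus \eqref{bal} gives $\int\mathcal L_\infty\varphi\,\dd\mu=0$.

The measure $\Theta$ satisfies $a\cdot h=0$ a.e.\ on $\{h\ne\infty\}$, and $\int a\otimes a\,\dd\Theta=\Id/2$. For nonnegative $\psi\in C_c(\R^2)$ and $\delta>0$, we have $\int(q^2+\delta)^{-1}\psi(h)\dd\Theta_n\le\eps^2\sum_k\psi(\eps k)$. Letting $n\to\infty$ and then $\delta\to0$, we get
\begin{equation}\label{dens}
\int_{h\ne\infty}q^{-2}\psi(h)\,\dd\Theta\le\int_{\R^2}\psi(h)\,\dd h .
\end{equation}
Define
\[
\gamma(y)=\sum_{l\ne0}\int\alpha_l(q,a\cdot y)\,\dd\Theta,\qquad P(y,\cdot)=\frac1{\gamma(y)}\sum_{l\ne0}\int_{h\ne\infty}\alpha_l(q,a\cdot y)\,\delta_{y+lh}\,\dd\Theta
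\]
for $y\neq0$, and set $\gamma(0)=0$, $P(0,\cdot)=0$. Since $w(tb)\ge t^2w(b)$ for $|t|\le1$, \eqref{alpha} gives $\gamma(y)\ge c\,w(|y|)>0$ for $y\ne0$. By \eqref{alpha} and \eqref{dens}, $P(y,\cdot)$ has a density bounded by $C\sum_{l\ne0}l^{-2}=:C_0$. It is a sub-probability measure, symmetric about $y$.

The identity $\int\mathcal L_\infty\varphi\,\dd\mu=0$ says that $\gamma\mu=\int\gamma(y)P(y,\cdot)\mu(\dd y)$ as Radon measures. The right side is absolutely continuous. Hence $\mu=\mu\{0\}\delta_0+g\,\dd y$ with $0\le g\in L^1$. In the right side, substitute $y\mapsto y-lh$, which leaves $a\cdot y$ unchanged. The identity becomes $g=Pg$ a.e. In particular, $g\le C_0\|g\|_{L^1}$. Lemma \ref{lem-max} with $\delta=0$ now forces $g=0$.
\end{proof}

\section{Fluctuations around the scaling limit}\label{s-fl}

Let
\[
\bar M^n_t=-\sum_p\theta_p\int_0^t\sigma_p\cdot\nabla\bar\xi_r\,\dd Z^p_r+\int_0^t\nabla^2\bar\xi_r:\dd B^n_r,
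\]
so that $Y^n=\mathcal{TS}\bar M^n$. Fix $s'\in(d/2,s)$. Bessel's inequality gives $\sum_p|\<\sigma_p\cdot\nabla\bar\xi,\ee_j\>|^2\le\|\nabla\bar\xi\|^2$. Summing over $j$, we get
\begin{equation}\label{b1}
\sum_p\int_0^T\|\sigma_p\cdot\nabla\bar\xi_t\|_{H^{-s'}}^2\dd t\le C\int_0^T\|\nabla\bar\xi_t\|^2\dd t<\infty .
\end{equation}
For deterministic $F$, Doob's inequality, $s'>1$ and $\sum\theta_p^4\le C\eps^2$ give
\begin{equation}\label{b2}
\E\Big\|\int_0^\cdot\nabla^2F:\dd B^n\Big\|_{T,s'}^2\le C\eps^2\int_0^T\|F_t\|_{H^1}^2\dd t .
\end{equation}
Hence $\E\|\bar M^n\|_{T,s'}^2\le C\eps^2$, and $Y^n$ is well defined. The same bounds apply to \eqref{Y}.

\begin{proof}[Proof of Theorem \ref{thm-exp}]
Write $\zeta-Y^n=(\zeta-\mathcal TG)+\mathcal T(G-\mathcal S\bar M^n)$. By Lemma \ref{lem-stab} and \eqref{tailG}, the first term has mean square $O(\eps^{2+2\gamma})$ in the norm $\|\cdot\|_{T,s}$. So it suffices to show that $\E\|G-\mathcal S\bar M^n\|_{T,s}^2=o(\eps^2)$.

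By \eqref{tailG} and the bound on $\bar M^n$, the frequencies $|j|\ge R$ contribute at most $C\eps^2R^{-\eta}$ for some $\eta>0$. By Lemma \ref{lem-corr}, $\|\Pi_{<R}G'_t\|\le C_R\eps^2$. It remains to prove that, for each fixed $j$,
\begin{equation}\label{low}
\E\sup_{t\le T}\big|\<M_t-\bar M^n_t,\ee_{-j}\>\big|^2=o(\eps^2).
\end{equation}
Use \eqref{taylor} with $r=3$, together with $e_k^2=1\pm\cos(4\pi k\cdot x)$. The integrand of the martingale in \eqref{low} against $\tilde N_p$ is then bounded, for a.e.\ $t$, by
\[
C_j|z|\Big(|\theta_k|\sum_\pm|\hat\zeta_t(j\pm k)|+\theta_k^2|\hat\zeta_t(j)|+\theta_k^2\sum_\pm|\hat\xi_t(j\pm2k)|+|\theta_k|^3\Big).
\]
Apply Doob's inequality and the It\^o isometry. The last three terms contribute $O(\eps^4)$, by Theorem \ref{thm-rate}, Parseval's identity, and $\sum\theta_k^6\le\eps^4$ respectively.

For the first term, fix $\delta>0$ and let $S_n=j+\{k:|\theta_k|\ge\delta\eps\}$. Then $\#S_n\le\delta^{-2}\eps^{-2}$. Under \eqref{R}, $S_n$ also lies in a ball of radius $A/\eps$ with $A=A(\delta,j)$. The first term contributes at most
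\[
C_j\,\eps^2\Big(\delta^2+\E\int_0^T\sum_{j'\in S_n}|\hat\zeta_t(j')|^2\dd t\Big).
\]
Proposition \ref{prop-key} and the arbitrariness of $\delta$ give \eqref{low}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
By Theorem \ref{thm-exp}, we may replace $\zeta^n$ by $Y^n$. Fix $R$ and a smooth function $F$ on $[0,T]\times\T^d$. We truncate $\bar M^n/\eps$ in three ways. We keep only $|k|\le R$ in the first sum. We replace $\bar\xi$ by $F$ in the second integral. We replace $B^n$ by its part $B^{n,R}$ with $|k|>R$.

By \eqref{b1} and \eqref{b2}, the first two changes are small in $L^2(\Omega)$ for the norm $\|\cdot\|_{T,s'}$, uniformly in $n$, when $R$ is large and $F$ is close to $\bar\xi$ in $L^2_tH^1$. The same is true for the forcing in \eqref{Y}. The third change has size at most $C_{R,F}\,\eps$.

The process $B^{n,R}/\eps$ is a centered L\'evy process independent of $(Z^p)_{|k|\le R}$. Its jumps are at most $\eps$, and its covariance tends to that of $B$. It therefore converges in law to $B$ \cite[Chapter VII]{JS}. By Skorohod's theorem, we may realize this convergence almost surely and uniformly in time, with one fixed independent copy of $(Z^p)_{|k|\le R}$. Integrating by parts in time in $\int\nabla^2F:\dd B^{n,R}$, we see that the truncated forcings converge in $\|\cdot\|_{T,s'}$. The map $\mathcal{TS}$ is bounded from $\|\cdot\|_{T,s'}$ to $\|\cdot\|_{T,s}$ and preserves c\`adl\`ag paths. So \cite[Theorem 3.2]{Bil} removes the truncations and yields the convergence in law. The second moments converge by the uniform integrability in Theorem \ref{thm-rate}.

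Finally, let $\xi_0\ne0$. The map $\mathcal{TS}$ is injective, so $Y=0$ if and only if both independent forcings in \eqref{Y} vanish. If $q_k\ne0$ and the first forcing vanishes, then $\sigma_p\cdot\nabla\bar\xi=0$ for all modes on the sphere of radius $|k|$. By isotropy this gives $\nabla\bar\xi=0$, which is impossible. If $\Sigma\ne0$, isotropy and Jensen's inequality give
\[
\sum_p\theta_p^4(a_p\cdot j)^4\ge d^{-2}|j|^4\sum_p\theta_p^4 .
\]
Hence $\Sigma:j^{\otimes4}>0$ for all $j\ne0$, and the second forcing does not vanish.
\end{proof}

\end{document}
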